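# Embedding induced clique subdivisions via crux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Milojević, Morawski and Sudakov showed that, for $k\ge3$, average degree of order $h\log^5h$ forces an induced subdivision of $K_h$ in a $C_{2k}$-free graph. We prove that the threshold is linear in $h$, and that it is $\Theta(kh)$ once $h$ is large in terms of $k$. We also remove the logarithmic factor from their bound for $K_{s,t}$-free graphs.

## 1 Introduction

A *subdivision* of $K_h$ consists of $h$ *branch vertices* and internally disjoint paths, one joining each pair of them. Bollobás and Thomason [2] and Komlós and Szemerédi [11] proved that average degree of order $h^2$ forces such a subgraph. Mader conjectured that linear average degree suffices in $C_4$-free graphs. Balogh, Liu and Sharifzadeh [1] proved the analogue for $C_{2k}$-free graphs with $k\ge3$, and Liu and Montgomery [17] proved the conjecture itself.

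The *crux* of a graph [7] is the smallest order of a subgraph that keeps a fixed fraction of the average degree. Forbidding an even cycle makes the crux large, which leaves room for the paths of a subdivision. Im, Kim, Kim and Liu [9] related clique subdivisions to the crux, and Yang and Yang [20] removed the last loss from their bound.

We consider subdivisions that are *induced* subgraphs. Kühn and Osthus [15] proved that every $K_{s,s}$-free graph of sufficiently large average degree has an induced subdivision of $K_h$. Girão and Hunter [5] showed that minimum degree $d\ge10^8$ and girth at least $10^8$ force an induced subdivision of $K_{d+1}$; see also Kuang and Wang [14]. When only one cycle or one biclique is forbidden, the best previous bounds are the following.

**Theorem 1.1** (Hunter, Milojević, Morawski and Sudakov [8]). *An induced subdivision of $K_h$ is contained in every $C_{2k}$-free graph, $k\ge3$, of average degree $\Omega_k(h\log^5h)$, and in every $K_{s,t}$-free graph of average degree $\Omega_{s,t}(h^{2(s-1)}\log^{7(s-1)}h)$.*

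Branch vertices have degree $h-1$, so the first bound is within a factor $O(\log^5h)$ of the truth. It leaves open the induced form of Mader's problem.

**Problem 1.2.** For $k\ge3$, does every $C_{2k}$-free graph of average degree $d$ contain an induced subdivision of a clique of order $\Omega_k(d)$?

We show that the answer is yes.

**Theorem 1.3.** *There is an absolute constant $C$ with the following property. For every $k\ge3$ there is $d_0(k)$ such that, for all $h$, every $C_{2k}$-free graph of average degree at least $\max\{Ckh,d_0(k)\}$ contains an induced subdivision of $K_h$.*

For large $h$, the dependence on both parameters is optimal.

**Proposition 1.4.** *For $k\ge3$ and $h\ge2k+2$, there is a $(2k-2)(h-2k)$-regular $C_{2k}$-free graph with no induced subdivision of $K_h$.*

The same method improves the second part of Theorem 1.1.

**Theorem 1.5.** *For every $s\ge2$ there is $C=C(s)$ such that, for all $t\ge s$ and all $h$, every $K_{s,t}$-free graph of average degree at least $Cth^{2(s-1)}$ contains an induced subdivision of $K_h$.*

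**Technical Contribution.** A $d$-regular $C_6$-free graph may have only $O(d^3)$ vertices. We need $\Omega(d^2)$ paths, and each vertex used forbids its $d$ neighbours. Thus a greedy construction cannot afford even a slowly growing path length.

We start from the idea behind [20], which also appears in [9]. Sets below the crux expand by a constant factor, so sublinear expansion is needed only above the crux. As in [17, 20], we attach a *web* to each prospective branch vertex, link the webs, and discard those that become overused.

Two changes make this work for induced subgraphs. First, our webs are probability distributions on short walks. They reach the scale of the crux in at most three steps and then continue as random walks, so that unwanted edges can be counted by first moments. Random walks in expanders have been used for other embedding problems, for example in [10, 13].

Second, we do not pass to an almost regular subgraph, which may cost an unbounded factor in the degree. We use a bipartite subgraph whose two sides have degrees in some ratio $R$. All losses are polynomial in $\log(2R)$, while the imbalance gains a power of $R$.

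## 2 Preliminaries

### 2.1 Notation

We write $e(G)$ for the number of edges of $G$, $d_G(x)$ for the degree of $x$, and $N_G[x]$ for its closed neighbourhood. For disjoint sets $A,B$, the graph $G[A,B]$ consists of $A\cup B$ and the edges between $A$ and $B$. Two vertices or vertex sets *touch* if they intersect or are joined by an edge of the host graph $G$. Logarithms are natural unless a base is shown, and constants in $O(\cdot)$ are absolute.

We use three classical results.

**Theorem 2.1** ([2, 11]). *There is $c_0$ such that every graph of average degree at least $c_0h^2$ contains a subdivision of $K_h$.*

**Lemma 2.2** (Kővári, Sós and Turán [12]). *Let $p,t\ge1$. If $F$ is bipartite with parts $X,Y$ and no $p$ vertices of $Y$ have $t$ common neighbours, then $e(F)\le t^{1/p}|X|^{1-1/p}|Y|+p|X|$.*

**Lemma 2.3** ([3, 19]; see [18] for this form). *Let $k\ge3$, let $H$ be a bipartite $C_{2k}$-free graph, and let $V_i$ be the set of vertices at distance $i$ from a fixed vertex. For $1\le i\le k-1$, the graph $H[V_i,V_{i+1}]$ has no subgraph of minimum degree at least $k$. In particular, at most $k(|X|+|Y|)$ edges join any $X\subseteq V_i$ to any $Y\subseteq V_{i+1}$.*

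### 2.2 Random walks

Let $w$ be a positive weight function on a finite set $V$, and write $w(S)=\sum_{x\in S}w(x)$. Let $P$ be a transition matrix such that $Q(x,y)=w(x)P(x,y)$ is symmetric and $P(x,x)\ge1/2$ for all $x$. Put
$$\langle f,g\rangle=\sum_x w(x)f(x)g(x),\qquad \|f\|^2=\langle f,f\rangle,\qquad \Phi(S)=\frac1{w(S)}\sum_{x\in S,\,y\notin S}Q(x,y).$$

**Lemma 2.4** (Cheeger's inequality). *Let $\phi>0$. We have $\|Pg\|^2\le(1-\phi^2/2)\|g\|^2$ in each of the following cases.*

1. *$\langle g,1\rangle=0$, and $\Phi(S)\ge\phi$ whenever $0<w(S)\le w(V)/2$.*
2. *$g\ge0$, and $\Phi(S)\ge\phi$ for every nonempty subset $S$ of the support of $g$.*

*Proof.* The eigenvalues of $P$ lie in $[0,1]$, so $\|Pg\|^2\le\langle g,Pg\rangle$. The first case is then the usual bound on the spectral gap [16, Chapter 13]. In the second case, integration over the level sets of $g^2$ and the Cauchy–Schwarz inequality give
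$$\phi\|g\|^2\le\sum_{\{x,y\}}Q(x,y)\,|g(x)^2-g(y)^2|\le\big(\|g\|^2-\langle g,Pg\rangle\big)^{1/2}\big(2\|g\|^2\big)^{1/2}.\qquad\square$$

### 2.3 Frames and webs

**Definition 2.5** (frame). Let $0<a\le b$ and $M\ge1$. An *$(a,b,M)$-frame* in $G$ is a pair of disjoint nonempty vertex sets $A,B$, weighted by $w=a$ on $A$ and $w=b$ on $B$, such that

- **(A1)** $d_G(x)\le w(x)$ and $w\big(N_G[x]\cap(A\cup B)\big)\le Mab$ for every $x\in A\cup B$;
- **(A2)** $e(G[A,B])\ge8w(A\cup B)/M$.

A nonempty subgraph $H\subseteq G[A,B]$ is *thick* if $d_H(x)\ge w(x)/M$ for all $x\in V(H)$. The *crux* of the frame is the minimum weight of a thick subgraph.

**Definition 2.6** (web). Let $H$ be thick, $v\in V(H)\cap B$ and $r\in\{2,3\}$. An *$(r,\kappa,\eta)$-web* at $v$ is a random sequence $(x_0,\dots,x_r)$, obtained by conditioning the simple random walk in $H$ from $x_0=v$ on an event of probability at least $1/2$, such that

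- **(B1)** $\mathbb P(x_r=y)\le w(y)/\kappa$ for every $y\in V(H)$;
- **(B2)** the *interiors* $\{x_1,\dots,x_{r-1}\}$ of two independent copies touch with probability at most $\eta$.

A frame *has $(r,\kappa,\eta)$-webs* if every thick subgraph has one at each of its vertices in $B$. In that case, summing (B1) over $y$ shows that the crux of the frame is at least $\kappa$.

## 3 Main lemmas and overviews

The first lemma provides a frame. It is proved in Appendix A.

**Lemma 3.1** (Frame). *For every $s\ge2$ there is $d_1(s)$ such that the following holds. Let $G$ be $K_{s,t}$-free with average degree $d\ge\max\{t,h,d_1(s)\}$, and suppose that no subgraph has larger average degree. Then $G$ contains an induced subdivision of $K_h$, or an $(a,b,M)$-frame with*
$$a=4d,\qquad b=Ra,\qquad M=2^{11}(1+\log_2R)^2,\qquad 1\le R\le d^{4s+1}.\tag{1}$$

The forbidden subgraph supplies the webs.

**Lemma 3.2** (Webs). *Consider an $(a,b,M)$-frame in $G$.*

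1. *If $G$ is $C_{2k}$-free with $k\ge3$, and $a\ge22k^2M^3$, then the frame has $(3,\kappa,\eta)$-webs with*
$$\kappa=\frac{a^2b^2}{8k^2M^3},\qquad\eta=\frac{32kM^3}{b}.$$
2. *If $G$ is $K_{s,t}$-free with $s\ge2$, and $a\ge4sM$, then the frame has $(2,\kappa,\eta)$-webs with*
$$\kappa=\frac{ab}{4M^2\xi},\qquad\eta=8sM\xi,\qquad\text{where }\xi=(t/b)^{1/(s-1)}.$$

The last lemma uses no forbidden subgraph.

**Lemma 3.3** (Embedding). *There is an absolute constant $\sigma\in(0,1)$ such that the following holds. Suppose that an $(a,b,M)$-frame in $G$ has $(r,\kappa,\eta)$-webs. Put $\theta=Mab/\kappa$. If*
$$\eta h\le\sigma\qquad\text{and}\qquad M^{16}\theta h^2\le\sigma^2,\tag{2}$$
*then $G$ contains an induced subdivision of $K_h$.*

*Proof of Theorems 1.3 and 1.5.* Replace $G$ by an induced subgraph of maximum average degree $d$. A $C_{2k}$-free graph is $K_{k,k}$-free, so for Theorem 1.3 we put $s=t=k$. In both theorems, Lemma 3.1 allows us to assume that there is a frame satisfying (1).

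We have $M=O(s^2\log^2d)$. Hence the condition on $a$ in Lemma 3.2 holds if $d_0(k)$, respectively $C(s)$, is large enough. It remains to check (2).

In Theorem 1.3 we have $a\ge4Ckh$, so
$$\eta h\le\frac{8M^3}{CR},\qquad M^{16}\theta h^2=\frac{8k^2M^{20}h^2}{ab}\le\frac{M^{20}}{2C^2R}.$$
By (1), $M^{20}/R$ is bounded by an absolute constant. Thus (2) holds for a large absolute constant $C$.

In Theorem 1.5 we have $\xi\le(CR)^{-1/(s-1)}h^{-2}$, so
$$\eta h\le\frac{8sM}{(CR)^{1/(s-1)}},\qquad M^{16}\theta h^2\le\frac{4M^{19}}{(CR)^{1/(s-1)}}.$$
Here $M^{19}/R^{1/(s-1)}$ is bounded in terms of $s$, so (2) holds for large $C(s)$. In either case Lemma 3.3 completes the proof. $\square$

### 3.1 Proof sketch of Lemma 3.3

We find an expander of weight $\lambda\kappa$, for some $\lambda\ge1$. A walk starting from the end of a web mixes in a number of steps that is polynomial in $M$ and $\log(e+\lambda)$. The extra room, a factor of $\lambda$, pays for this length. Walks from different random roots then touch with probability $O(h^{-2})$, and walks from the same root touch away from that root with probability $O(h^{-1})$. These are the bounds needed to link $h$ roots greedily.

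The following two lemmas prepare this argument. The first adapts the extremal choice of Komlós and Szemerédi [11], with the crux taking care of small sets.

**Lemma 3.4.** *If an $(a,b,M)$-frame has crux at least $\kappa>0$, then it has a thick subgraph $H$, of weight $W$, such that every $S\subseteq V(H)$ with $w(S)\le W/2$ sends at least*
$$\frac{w(S)}{5M\log^2(e+w(S)/\kappa)}$$
*edges of $H$ to $V(H)\setminus S$.*

*Proof.* Write $e(S)$ for the number of edges of $G[A,B]$ inside $S$. The function $\psi(z)=1+1/\log(e+z/\kappa)$ is decreasing and takes values in $(1,2]$. Choose a nonempty $U\subseteq A\cup B$ maximising $\psi(w(U))e(U)/w(U)$. Let $H$ be the subgraph of $G[A,B]$ induced by $U$, and put $W=w(U)$ and $\rho=e(U)/W$.

By (A2), $\rho\ge4/M$. By maximality, every $S\subseteq U$ satisfies
$$e(S)\le\rho\,w(S)\frac{\psi(W)}{\psi(w(S))}\le\rho\,w(S).\tag{3}$$
Taking $S=U\setminus\{x\}$ gives $d_H(x)\ge4w(x)/M$. In particular, $H$ is thick.

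Suppose that $w(S)<\kappa$. Then $H[S]$ has no thick subgraph, and deleting vertices of small degree one at a time shows that $e(S)\le w(S)/M$. So at least $4w(S)/M-2e(S)\ge2w(S)/M$ edges leave $S$.

Now suppose that $\kappa\le w(S)\le W/2$, and put $z=w(S)/\kappa\ge1$. Apply (3) to $S$ and to $U\setminus S$. The number of edges leaving $S$ is at least
$$\rho\,w(S)\Big(1-\frac{\psi(W)}{\psi(w(S))}\Big)\ge\frac{2w(S)}M\Big(\frac1{\log(e+z)}-\frac1{\log(e+2z)}\Big)\ge\frac{w(S)}{5M\log^2(e+z)}.$$
The last step uses $\log\frac{e+2z}{e+z}\ge\frac15$ and $\log(e+2z)\le2\log(e+z)$. $\square$

For such a graph $H$, define the *lazy walk* by $P(x,y)=1/(2w(x))$ for $xy\in E(H)$, with the remaining probability placed on staying at $x$. By (A1), this is a chain as in Section 2.2. Its stationary distribution is $\pi=w/W$. Put
$$\lambda=W/\kappa\ge1,\qquad\gamma(z)=\frac1{200M^2\log^4(e+z)}.$$
Lemma 3.4 gives $\Phi(S)^2/2\ge\gamma(w(S)/\kappa)$ whenever $0<w(S)\le W/2$. The next lemma is a spectral profile estimate in the spirit of [6].

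**Lemma 3.5.** *Let $\mu_0$ be a probability distribution on $V(H)$ with $\mu_0(y)\le w(y)/\kappa$ for all $y$. Let $\mu_\tau$ be the distribution after $\tau$ steps of the lazy walk. Then*
$$\sum_y|\mu_\tau(y)-\pi(y)|\le\sqrt\lambda\,e^{-\gamma(\lambda)\tau/2}.\tag{4}$$
*Moreover, if $w(S)\le\theta\kappa$ and $z\ge1$, then*
$$\mu_\tau(S)\le\frac\theta z+\frac\theta\lambda+\sqrt\theta\,e^{-\gamma(2z)\tau/2}.\tag{5}$$

*Proof.* Let $f_\tau=\mu_\tau/w$. Then $f_{\tau+1}=Pf_\tau$ and $\|f_0\|^2\le1/\kappa$. The first case of Lemma 2.4 gives
$$\|f_\tau-1/W\|^2\le e^{-\gamma(\lambda)\tau}/\kappa.$$
By Cauchy–Schwarz, this implies (4) and $\mu_\tau(S)\le\theta/\lambda+\sqrt\theta\,e^{-\gamma(\lambda)\tau/2}$. The latter proves (5) when $z>\lambda/2$.

For $z\le\lambda/2$, let $g_\tau=\max\{f_\tau-1/(z\kappa),0\}$. Its support has weight at most $z\kappa\le W/2$, and $0\le g_{\tau+1}\le Pg_\tau$ pointwise. The second case of Lemma 2.4 gives $\|g_\tau\|^2\le e^{-\gamma(z)\tau}/\kappa$. Therefore
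$$\mu_\tau(S)\le\frac{w(S)}{z\kappa}+\sqrt{w(S)}\,\|g_\tau\|\le\frac\theta z+\sqrt\theta\,e^{-\gamma(z)\tau/2},$$
which implies (5). $\square$

### 3.2 Finish up: proof of Lemma 3.2

We use a simple observation.

$(*)$ If a measure $\nu$ on a finite set satisfies $\nu(T)\le\beta+\alpha|T|$ for all $T$, then the points of mass greater than $2\alpha$ have total mass at most $2\beta$.

Indeed, the set $T$ of these points satisfies $\nu(T)\le\beta+\nu(T)/2$.

*Proof of Lemma 3.2.* Let $H$ be thick and $v\in V(H)\cap B$. Let $V_i$ be the set of vertices at distance $i$ from $v$ in $H$, and put $m=|V_1|$. Then $b/M\le m\le b$ and $|V_2|\le ab$.

Consider the simple random walk $x_0=v,x_1,x_2,\dots$ in $H$. Each value of $(x_1,x_2)$ has probability at most $M/(ma)$. We have $x_2\in V_2$ unless $x_2=v$, and $\mathbb P(x_2=v)\le M/a$.

*Part 1.* By Lemma 2.3, every $T\subseteq V_2$ satisfies
$$\mathbb P(x_2\in T)\le\frac M{ma}\,k(m+|T|)\le\frac{kM}a+\frac{kM^2}{ab}|T|.$$
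Let $Y$ be the set of $y\in V_2$ with $\mathbb P(x_2=y)\le2kM^2/(ab)$. By $(*)$, $\mathbb P(x_2\notin Y)\le3kM/a$.

Each value of $(x_2,x_3)$ with $x_2\in Y$ has probability at most $2kM^3/(ab^2)$. For $T\subseteq V_1\cup V_3$, Lemma 2.3 with $i=1,2$ shows that at most $2kab+k|T|$ edges join $V_2$ to $T$. Hence
$$\mathbb P(x_2\in Y,\ x_3\in T)\le\frac{4k^2M^3}b+\frac{2k^2M^3}{ab^2}|T|.$$
Let $Z$ be the set of $z$ with $\mathbb P(x_2\in Y,\ x_3=z)\le4k^2M^3/(ab^2)$. By $(*)$, the event $\{x_2\in Y,\ x_3\in Z\}$ fails with probability at most $3kM/a+8k^2M^3/b\le1/2$.

Condition on this event. The maximum point probabilities of $x_1,x_2,x_3$ are now at most
$$\frac2m,\qquad\frac{4kM^2}{ab},\qquad\frac{8k^2M^3}{ab^2}=\frac a\kappa,$$
respectively. Since $x_3\in A$, this proves (B1).

Let $x_1',x_2'$ come from an independent copy. The graph $G[V_1]$ has no path on $2k-1$ vertices, since such a path and $v$ would form a $C_{2k}$. It is therefore $(2k-3)$-degenerate and has at most $5km$ ordered pairs of touching vertices. So $x_1$ and $x_1'$ touch with probability at most $20k/m\le20kM/b$.

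By (A1), each vertex of $H$ touches at most $Ma$ vertices of $B$. Thus each of the pairs $(x_1,x_2')$, $(x_2,x_1')$ and $(x_2,x_2')$ touches with probability at most $4kM^3/b$. Adding the four bounds proves (B2).

*Part 2.* Put $p=s-1$, and note that $(t/m)^{1/p}\le M\xi$. No $p$ vertices other than $v$ have $t$ common neighbours in $V_1$, since together with $v$ they would give a $K_{s,t}$. By Lemma 2.2, every $T\subseteq V_2$ satisfies
$$\mathbb P(x_2\in T)\le\frac M{ma}\big(pm+t^{1/p}m^{1-1/p}|T|\big)\le\frac{pM}a+\frac{M^2\xi}a|T|.$$
Let $Y$ be the set of $y\in V_2$ with $\mathbb P(x_2=y)\le2M^2\xi/a$. By $(*)$, $\mathbb P(x_2\notin Y)\le2sM/a\le1/2$. After conditioning on $x_2\in Y$, every point probability of $x_2$ is at most $4M^2\xi/a=b/\kappa$. This is (B1).

Apply Lemma 2.2 to the bipartite double cover of $G[V_1]$. It shows that $V_1$ contains at most $sm+t^{1/p}m^{2-1/p}$ ordered pairs of touching vertices. Hence two independent copies of $x_1$ touch with probability at most
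$$\frac{4s}m+4\Big(\frac tm\Big)^{1/p}\le8s\Big(\frac tm\Big)^{1/p}\le8sM\xi.$$
This is (B2). $\square$

## 4 Proof of Lemma 3.3

The frame has crux at least $\kappa$. Take $H$ from Lemma 3.4, and define $W,\lambda,\pi,\gamma$ as in Section 3.1. By (A1),
$$w\big(N_G[x]\cap V(H)\big)\le\theta\kappa\qquad\text{for every }x\in V(H).\tag{6}$$
Note that $\theta\le1$ by (2). Put $\varepsilon=10^{-3}$.

**Phase 1. Extending the webs.**

Let $L=\lceil\log(100\lambda)/\gamma(\lambda)\rceil$. Then $L=O(M^2\log^5(e+\lambda))$, so
$$(L+4)^2=O(M^4\lambda).\tag{7}$$
Fix a web at each $v\in V(H)\cap B$. A *probe from $v$* is a sequence $(x_0,\dots,x_{r+L})$ obtained by sampling this web and then taking $L$ steps of the lazy walk. We call $v$ its *root*. Its *trace* is its vertex set with $v$ removed.

**Claim 4.1.** *If $\sigma$ is small enough, then the following hold.*

- **(C1)** *Probes from any two roots can be coupled so that they end at the same vertex with probability at least $9/10$.*
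- **(C2)** *The traces of two independent probes from the same root touch with probability at most $\varepsilon/h$.*
- **(C3)** *Choose two roots independently, each equal to $v\in V(H)\cap B$ with probability $d_H(v)/e(H)$. Then the vertex sets of independent probes from them touch with probability at most $\varepsilon/h^2$.*

*Proof.* By (B1), Lemma 3.5 applies to the distribution of $x_r$. By (4), the last vertex of any probe is within total variation distance $1/20$ of $\pi$. This gives (C1).

For (C2), the interiors of the two webs touch with probability at most $\eta$. If they do not touch but the traces do, then for some $0\le\tau\le L$ the vertex in position $r+\tau$ of one probe touches a vertex in position at most $r+\tau$ of the other. There are at most $\tau+4$ such positions. Condition on the latter probe, and use (6) and (5) with $z=(\tau+1)^3$. The probability of this second event is at most
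$$2\sum_{\tau=0}^L(\tau+4)\Big(\frac\theta{(\tau+1)^3}+\frac\theta\lambda+\sqrt\theta\,e^{-\gamma(2(\tau+1)^3)\tau/2}\Big).$$

The first terms contribute $O(\theta)$. By (7), the second terms contribute $O(M^4\theta)$. For an absolute constant $c>0$ we have $\gamma(2(\tau+1)^3)\tau/2\ge c\sqrt\tau/M^2$, and
$$\sum_{\tau\ge0}(\tau+4)e^{-c\sqrt\tau/M^2}=O(M^8).$$
So the probability in (C2) is at most $\eta+O(M^8\sqrt\theta)$, which is $O(\sigma/h)$ by (2).

For (C3), a simple random walk from the random root is at $y$ at any given time with probability at most $d_H(y)/e(H)$. Thickness gives $e(H)\ge W/(2M)$, and the conditioning in a web at most doubles probabilities. Thus
$$\mathbb P(x_i=y)\le4M\pi(y)\qquad\text{for }0\le i\le r.$$
The lazy walk preserves this bound, so it holds for all $i$. By (6), (7) and (2), the two probes touch with probability at most
$$(L+4)^2\cdot4M\theta/\lambda=O(M^5\theta)=O(\sigma^2/h^2).\qquad\square$$

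**Phase 2. Linking the webs.**

Choose roots $v_1,\dots,v_{2h}$ independently as in (C3). A probe from $v_i$ and a probe from $v_j$ *clash* if $i=j$ and their traces touch, or if $i\ne j$ and their vertex sets touch. Given the roots, let $q_{ij}$ be the probability that independent probes from $v_i$ and $v_j$ clash.

By (C3), we can fix the roots so that $\sum_{i\ne j}q_{ij}\le4\varepsilon$. They are then distinct and pairwise nonadjacent, since otherwise some $q_{ij}$ with $i\ne j$ would equal $1$. Put $q_i=\sum_{j=1}^{2h}q_{ij}$. By (C2),
$$\sum_iq_i\le6\varepsilon.\tag{8}$$

We now select probes, two at a time. A probe from $v_i$ is *blocked* if it touches some $v_j$ with $j\ne i$, or if it clashes with a probe already selected. Let $\beta_i$ be the probability that a probe from $v_i$ is blocked, and call $i$ *good* if $\beta_i\le1/5$. A probe always contains its root, so initially $\sum_i\beta_i\le\sum_{i\ne j}q_{ij}\le4\varepsilon$.

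Suppose that two good indices $i\ne j$ have not yet been linked. Couple probes $\omega_i,\omega_j$ from $v_i,v_j$ as in (C1). With probability at least $9/10-2/5=1/2$, they end at the same vertex and neither is blocked. Call this event $\mathcal E$.

For a fixed probe $\omega$, define
$$\operatorname{cost}(\omega)=\sum_{l=1}^{2h}\mathbb P(\omega\text{ clashes with a random probe from }v_l).$$
Selecting $\omega$ increases $\sum_l\beta_l$ by at most $\operatorname{cost}(\omega)$. Since $\mathbb E\operatorname{cost}(\omega_i)=q_i$ and $\mathbb P(\mathcal E)\ge1/2$, some outcome in $\mathcal E$ satisfies
$$\operatorname{cost}(\omega_i)+\operatorname{cost}(\omega_j)\le2(q_i+q_j).$$
Select these two probes, declare $i$ and $j$ *linked*, and update the numbers $\beta_l$.

Continue until every two good indices are linked. Each index is linked fewer than $2h$ times, so (8) shows that at the end
$$\sum_l\beta_l\le4\varepsilon+4h\sum_iq_i\le28\varepsilon h.$$
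At most $140\varepsilon h<h$ indices are not good. Hence there is a set $I$ of $h$ pairwise linked indices.

For each pair $\{i,j\}\subseteq I$, the two probes selected for it induce a connected subgraph of $G$. Let $P_{ij}$ be a shortest $v_i,v_j$-path in this subgraph. It is an induced path of $G$, and its internal vertices lie in the two traces.

Probes selected at different steps do not clash, so the interiors of different paths $P_{ij}$ do not touch. No selected probe touches a root other than its own, so the interior of $P_{ij}$ does not touch $v_l$ for $l\notin\{i,j\}$. Finally, the roots form an independent set. The union of the paths $P_{ij}$ is therefore an induced subdivision of $K_h$. $\square$

## 5 Concluding remarks

For fixed $k\ge3$ and large $h$, the threshold in $C_{2k}$-free graphs lies between $(2k-2-o(1))h$ and $Ckh$. The asymptotic constant remains to be determined.

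We do not know whether Theorem 1.5 is optimal up to a constant factor. In particular, it gives the bound $O(h^2)$ for $C_4$-free graphs, and it would be interesting to find the correct order in that case.

## Appendix A. Proof of Lemma 3.1

We first treat very unbalanced bipartite subgraphs. The method of finding an induced $1$-subdivision of a dense graph goes back to Kühn and Osthus [15].

**Lemma A.1.** *Let $G$ be as in Lemma 3.1. Let $A,B$ be disjoint nonempty vertex sets with $|A|\ge d^{4s}|B|$. If every vertex of $A$ has degree at most $4d$ and has at least $s$ neighbours in $B$, then $G$ contains an induced subdivision of $K_h$.*

*Proof.* Since $G$ is $\lfloor d\rfloor$-degenerate, it has an orientation with all out-degrees at most $d$, and there is an independent set $A'\subseteq A$ with $|A'|\ge|A|/(d+1)$. Define a graph $\Gamma$ on $B$ by joining two vertices if they have a common neighbour in $A'$.

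Suppose that every subgraph of $\Gamma$ has a vertex of degree at most $d^4$. Then $\Gamma$ has at most $d^{4s-4}|B|$ cliques of order $s$. Each vertex of $A'$ is a common neighbour of one such clique, and each clique has fewer than $t$ common neighbours in $G$. Thus $|A|\le(d+1)td^{4s-4}|B|<d^{4s}|B|$, a contradiction.

So some nonempty $B'\subseteq B$ has $\delta(\Gamma[B'])>d^4$. At least $(d^4-d)|B'|/2\ge d^4|B'|/4$ edges of $\Gamma[B']$ are not edges of $G$. For each such edge $uv$, fix a common neighbour $y_{uv}\in A'$.

Choose $Z\subseteq B'$ by including each vertex independently with probability $p=1/(12d)$. Say that $uv$ *survives* if $u,v\in Z$ and no other vertex of $Z$ is an out-neighbour of $u$, an out-neighbour of $v$, or a neighbour of $y_{uv}$. At most $6d$ vertices are excluded, so this has probability at least $p^2/2$. The expected number of surviving edges is therefore at least $(d^3/96)\,\mathbb E|Z|$.

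Fix an outcome with more than $d^3|Z|/100$ surviving edges. They form a graph of average degree at least $d^3/50\ge c_0h^2$. By Theorem 2.1, this graph contains a subdivision $F$ of $K_h$.

No vertex of $F$ has an out-neighbour in $Z$, so $V(F)$ is independent in $G$. For $uv\in E(F)$, the only neighbours of $y_{uv}$ in $Z$ are $u$ and $v$. The vertices $y_{uv}$ are thus distinct, and they are independent because they lie in $A'$. Replacing each edge $uv$ of $F$ by the path $uy_{uv}v$ gives the required induced subdivision. $\square$

*Proof of Lemma 3.1.* Let $n=|V(G)|$. Fewer than $n/4$ vertices have degree greater than $4d$, and they span at most $dn/8$ edges. Hence at least $3dn/8$ edges have an end of degree at most $4d$.

Put each vertex of degree at most $4d$ into $A$ independently with probability $1/2$. Some outcome has at least $3dn/16$ edges leaving $A$. Fix it.

Let $B_\infty$ be the set of vertices of degree greater than $d^{4s+2}$, so that $|B_\infty|\le n/d^{4s+1}$. Suppose that $e(G[A,B_\infty])\ge dn/16$. The vertices of $A$ with fewer than $s$ neighbours in $B_\infty$ account for at most $sn\le dn/32$ of these edges. There are thus at least $n/128\ge d^{4s}|B_\infty|$ other vertices in $A$, and Lemma A.1 applies.

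Otherwise, partition $V(G)\setminus(A\cup B_\infty)$ as follows. The set $B_0$ consists of the vertices of degree at most $4d$. For $j\ge1$, the set $B_j$ consists of those with degree in $(2^{j+1}d,2^{j+2}d]$. Then $|B_j|\le n/2^j$, and $2^j\le d^{4s+1}$ whenever $B_j\ne\emptyset$. At least $dn/8$ edges join $A$ to these sets, and $\sum_{j\ge0}(j+1)^{-2}<2$. So some $j$ satisfies
$$e(G[A,B_j])\ge\frac{dn}{16(j+1)^2}.$$

Put $R=2^j$ and define $a,b,M$ by (1). Note that $b|B_j|\le4dn$. Obtain $B$ from $B_j$ by deleting the vertices with more than $Md$ neighbours in $B_j$. At most $|B_j|/M$ vertices are deleted, and they meet at most $4dn/M$ edges. Since $M=2^{11}(j+1)^2$ and $w(A\cup B)\le8dn$,
$$e(G[A,B])\ge\frac{128dn}M-\frac{4dn}M\ge\frac{8w(A\cup B)}M.$$
This is (A2).

The degree bounds in (A1) hold by construction. The closed neighbourhood of a vertex of $A$ has weight at most $(a+1)b$ in $A\cup B$. That of a vertex of $B$ has weight at most $ab+(Md+1)b$. Both are at most $Mab$, which proves (A1). $\square$

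## Appendix B. Proof of Proposition 1.4

By [4], there is a bipartite graph of girth greater than $2h$ in which all vertices of one part $X$ have degree $h-2k$ and all vertices of the other part $Y$ have degree $2k-1$. Define $G$ on $X$ by making the neighbourhood of each $y\in Y$ a clique. Then $G$ is $(2k-2)(h-2k)$-regular.

By the girth condition, every cycle of $G$ of length at most $h$ lies inside one of these cliques. In particular, $G$ is $C_{2k}$-free.

Suppose that $G$ has an induced subdivision of $K_h$ with set of branch vertices $S$. Every cycle of $G[S]$ has length at most $h$, so every block of $G[S]$ lies inside one of the cliques. Considering an end block, we find $v\in S$ with at most $2k-2$ neighbours in $S$.

In the subdivision, $v$ has at least $h-2k+1$ further neighbours. They are internal vertices of different paths, and so are pairwise nonadjacent. This is impossible, because the neighbourhood of $v$ is covered by $h-2k$ cliques. $\square$
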